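# Self-Averaging of Heavy-Heavy-Light OPE Coefficients in CFT₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal formula of Collier, Maloney, Maxfield and Tsiares gives the squared heavy-heavy-light OPE coefficients of a two dimensional CFT after both heavy operators are averaged over unspecified windows. We show that one of these averages is unnecessary, and we specify the other. In any compact unitary CFT with $c>1$, the formula holds for almost every *individual* heavy Virasoro primary, once the second heavy operator is summed over an arbitrarily narrow fixed window of Liouville momenta. This includes the order-one factor in the formula. The fraction of exceptional primaries falls faster than any power of the dimension, and exceptions can occur. We assume no twist gap, no large central charge and no form of chaos. The proof shows that the off-diagonal formula follows, state by state, from a weak form of diagonal eigenstate thermalization, which we derive from modular covariance.

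## 1 Introduction and discussion

The high energy data of a two dimensional CFT are largely fixed by its central charge. For the spectrum this is Cardy's formula [2]. For the OPE coefficients it is the formula of Collier, Maloney, Maxfield and Tsiares [1]. Write

$$c=1+6Q^2,\qquad Q=b+b^{-1},\qquad h=\tfrac{Q^2}{4}+P^2,$$

where $b$ is real or a phase, with $\mathrm{Re}\,b>0$. Define

$$\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b),$$

$$C_0(P_1,P_2,P_3)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\,\frac{\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_3)}{\prod_{j=1}^3\Gamma_b(Q\pm2iP_j)} .$$

Each $\pm$ denotes a product over both signs. According to [1], heavy primaries have density $\rho_0(P)\rho_0(\bar P)$, and their squared OPE coefficients have mean $C_0(P_1,P_2,P_3)C_0(\bar P_1,\bar P_2,\bar P_3)$. This mean is taken over every heavy operator, and the size of the averaging windows was left open.

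We study the regime relevant to the Eigenstate Thermalization Hypothesis (ETH): one fixed operator, and two heavy operators whose momenta differ by order one. Fix a unit-normalized primary $O$ with $h_0,\bar h_0>0$ and an orthonormal basis of primaries, and set $C_{k0i}=\langle k|O(1)|i\rangle$. For a **single** heavy primary $i$ and a continuous, compactly supported function $\varphi$ on $\mathbb R^2$, define

$$\Sigma_i[\varphi]=\sum_k\frac{|C_{k0i}|^2}{C_0(P_i,P_0,P_k)\,C_0(\bar P_i,\bar P_0,\bar P_k)}\;\frac{\varphi(P_k-P_i,\bar P_k-\bar P_i)}{\rho_0(P_k)\rho_0(\bar P_k)}. \tag{1.1}$$

The universal formula holds for $i$, with only $k$ averaged, when $\Sigma_i[\varphi]$ is close to $\int\varphi$. By the *heavy limit* we mean $P,\bar P\to\infty$ with $R^{-1}\le P/\bar P\le R$ for a fixed $R$. Our main result, under the standard inputs listed in section 2.1, is the following.

**Theorem 1.** *In any compact unitary CFT with $c>1$, fix $\varphi$, $\eta>0$ and $n>0$. In the heavy limit:*

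*(a) $\Sigma_i[\varphi]$ is bounded uniformly over all primaries $i$.*

*(b) The number of primaries $i$ with $|P_i-P|\le1$, $|\bar P_i-\bar P|\le 1$ and*

$$\Big|\Sigma_i[\varphi]-\int\varphi\Big|>\eta$$

*is $O\big(P^{-n}\rho_0(P)\rho_0(\bar P)\big)$.*

Three comments help to interpret this.

- **The exceptions are rare even in narrow windows.** At fixed spin, the number of primaries with dimension in $[\Delta,\Delta+3]$ is at least $\rho_0(P)\rho_0(\bar P)$ divided by a fixed power of $\Delta$ [4]. The exceptional fraction in every such window therefore decays faster than any power of $\Delta$.
- **The doubly averaged formula follows.** By (a) and (b), the mean of $|\Sigma_i[\varphi]-\int\varphi|$ over such a window tends to zero. The support of $\varphi$ is arbitrary, so $k$ need only be summed over $|h_k-h_i|\lesssim\epsilon\sqrt{h_i}$ and $|\bar h_k-\bar h_i|\lesssim\epsilon\sqrt{\bar h_i}$, for any $\epsilon>0$.
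- **"Almost every" cannot be replaced by "every".** Section 5 gives a counterexample at $c=2$.

### 1.1 The strategy: one state at a time

The derivation in [1] uses the torus two-point function, which traces over both heavy operators. We use instead the two-point function of $O$ in the single state $|i\rangle$, at separations of order $1/P_i$. Its cross channel involves the rescaled diagonal coefficients

$$\hat C_t(i)=\frac{C_{iti}}{P_i^{h_t}\bar P_i^{\bar h_t}}$$

of fixed primaries $t$. The proof then splits into two statements.

**Theorem 2.** *Consider a sequence of primaries $i$ in the heavy limit. If $\hat C_t(i)\to0$ for each primary $t\ne\mathbb 1$, then $\Sigma_i[\varphi]\to\int\varphi$ for every $\varphi$. Conversely, if $\Sigma_i[\varphi]\to\int\varphi$ for every $\varphi$, then $\hat C_O(i)\to0$.*

**Theorem 3.** *Fix a primary $t\neq\mathbb 1$, $\eta>0$ and $n>0$. The number of primaries in the square of Theorem 1(b) with $|\hat C_t(i)|>\eta$ is $O(P^{-n}\rho_0(P)\rho_0(\bar P))$.*

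The main difficulty in Theorem 2 is to separate primaries from descendants. At these separations the descendants contribute at leading order, and the blocks are not known in closed form. We therefore measure $P_k$ directly, using a Verlinde loop operator that remains bounded in the heavy limit. This gives the joint distribution of $P_k$ and the descendant level. We then keep only low levels, where the blocks can be computed.

### 1.2 Averaging windows and eigenstate thermalization

Averaging windows are well understood for the density of states [3, 4, 5]. For OPE coefficients, the closest earlier work we know is by Das, Kusuki and Pal [6]. They bound heavy-light-light sums in windows, under assumptions on the blocks that they support numerically. They also treat heavy-heavy-light sums without separating primaries from descendants, and leave the primary version at finite $c$ open.

Other heavy-heavy-light results [7, 8] average over the heavy states, as do recent statistical uses of $C_0$ [9]. Lashkari, Dymarsky and Liu [10] argued that *assuming* ETH reduces a heavy state, locally, to its Virasoro identity block. Proposition 4 below is a controlled version of that observation.

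Theorem 3 is a weak ETH in the sense of [11]. It does not follow from the usual thermal argument alone, because at finite $c$ primaries are an exponentially small fraction of all states [12]. Theorem 1 shows that self-averaging in one index is common to integrable and chaotic theories, so it cannot serve as a test of chaos.

### 1.3 Discussion

If there are no currents beyond the stress tensor, every $t\neq\mathbb 1$ is an admissible probe $O$. Theorem 2 is then an equivalence: a sequence of heavy primaries obeys the $C_0$ formula for all probes if and only if all of its rescaled one-point functions vanish.

Our results concern the heavy-heavy-light regime only. We do not treat three heavy operators, or large spin at fixed twist. We obtain no rate for $\Sigma_i[\varphi]\to\int\varphi$, and the window for $k$ is small in momentum but not of order one in dimension.

Section 2 collects the inputs and two kinematic estimates. Section 3 establishes vacuum block dominance in a single state, and section 4 constructs the loop operator. Section 5 proves Theorems 2 and 1(a), and section 6 proves Theorems 3 and 1(b). The appendix computes the required limit of the torus one-point block.

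## 2 Correlation functions in a heavy primary

### 2.1 Inputs

We use three standard inputs.

**(I) The CFT axioms.** The theory is reflection positive, with a unique vacuum, integer spins and a finite partition function. It obeys the sewing axioms [13]: a surface with parametrized boundary circles has a Hilbert–Schmidt amplitude, compatible with cutting and with conformal maps. Only genus zero and one are needed.

**(II) The identity fusion kernel** [14, 15, 1], stated in (2.3).

**(III) The modular transformation of torus one-point blocks** [16], together with their usual analyticity in the internal momentum [17]. These are stated in the appendix. They enter only Theorems 3 and 1(b).

We write $H=L_0+\bar L_0$. In sections 2–5 we drop the index from the weights $h,\bar h$ and momenta $P,\bar P$ of $i$. The letter $C$ denotes constants that are uniform in the heavy limit.

On the cylinder of circumference $2\pi$, for independent $x,\bar x$ with positive real parts,

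$$G(x,\bar x)=\langle i|O^\dagger(x,\bar x)O(0)|i\rangle=\sum_k|C_{k0i}|^2F_k(x)\bar F_k(\bar x), \tag{2.1}$$

$$F_k(x)=\sum_{N\ge0}a_N\,e^{-x(h_k+N-h)},\qquad a_0=1,\quad a_N\ge0. \tag{2.2}$$

For heavy $i$, every contributing $k$ has $h_k,\bar h_k>0$, since $h_k=0$ would force $h=h_0$.

Let $G^0=F_{\mathbb 1}(x)\bar F_{\mathbb 1}(\bar x)$ be the contribution of the vacuum module in the $O^\dagger\times O$ OPE. Input (II) is

$$F_{\mathbb 1}(x)=\int_0^\infty dP_k\,\rho_0(P_k)\,C_0(P,P_0,P_k)\,F_k(x). \tag{2.3}$$

There are no discrete terms, because $P$ is real and $h_0>0$.

### 2.2 The identity kernel in the heavy limit

The large-argument expansion of $\Gamma_b$ [15] gives, for fixed $d$ and $s\to+\infty$,

$$\log\Gamma_b(\tfrac Q2+d\pm is)=s^2\log s-\tfrac32s^2+\big(\tfrac{Q^2-2}{12}-d^2\big)\log s+\pi ds+\text{const}+o(1). \tag{2.4}$$

Hence, uniformly for bounded $\delta$,

$$\rho_0(P+\delta)\,C_0(P,P_0,P+\delta)\sim(2P)^{2h_0-2\delta^2}\gamma(\delta), \tag{2.5}$$

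where

$$\gamma(\delta)=e^{\pi Q\delta}\,\frac{\Gamma_b(2Q)}{\Gamma_b(Q)^3}\,\frac{\Gamma_b(\frac Q2\pm iP_0\pm i\delta)}{\Gamma_b(Q\pm2iP_0)}$$

is continuous and positive.

### 2.3 Descendants of low level

**Lemma 1.** *Let $P_k=P+\delta$ with $\delta$ bounded. For $N/P$ sufficiently small,*

$$S_N:=\sum_{M\le N}a_M=\frac{\Gamma(N+1+2\delta^2)}{N!\,\Gamma(1+2\delta^2)}\,e^{O(N/P)}. \tag{2.6}$$

*Proof.* Let $\psi_N$ be the chiral level-$N$ component of $O|i\rangle$ in the module $k$, normalized so that $\psi_0$ is the primary. Then $a_N=\|\psi_N\|^2$, and the Ward identity gives

$$L_n\psi_N=(h_k-h+N-n+nh_0)\,\psi_{N-n},\qquad 1\le n\le N.$$

For real $P_k$ the module is a unitary Fock space (see e.g. [18]). With $[J_m,J_n]=m\delta_{m+n,0}$, the level is $\sum_{m>0}J_{-m}J_m$, and for $n>0$

$$L_n=\sqrt2\big(P_k+\tfrac{inQ}2\big)J_n+A_n+B_n,\qquad A_n=\sum_{m>0}J_{-m}J_{m+n},\quad B_n=\tfrac12\sum_{0<m<n}J_mJ_{n-m}.$$

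For a unit vector $\chi$ at level $N$, Cauchy–Schwarz gives

$$\|A_n\chi\|\le N,\qquad \sum_n\|B_n\chi\|^2\le N\sum_{m,m'>0}\|J_mJ_{m'}\chi\|^2\le N^3.$$

Only $n\le N$ contributes, so

$$\sum_{n>0}\|L_n\chi\|^2=2P_k^2N\,\big(1+O(N/P)\big).$$

Apply this to $\psi_N$. The coefficient in the Ward identity is $2P\delta+O(N)$, so $Na_N=(2\delta^2+O(N/P))S_{N-1}$. Thus $S_N/S_{N-1}=1+2\delta^2/N+O(1/P)$, and the product of these ratios is (2.6). ∎

## 3 Vacuum block dominance in a single state

Theorem 2 assumes only that each term in the cross channel is small. To sum these terms we need a bound that is uniform in the exchanged operator.

### 3.1 A bound from reflection positivity

The first step adapts the reflection arguments of constructive field theory [19].

**Lemma 2.** *For $0<r\le1$ and any state $\Phi$ of finite energy,*

$$\|e^{-rH}\Phi(0)e^{-rH}\|\le C\,\|(r/2)^{-H}\Phi\|.$$

*Proof.* Let $H_\ell=\frac{2\pi}\ell(H-\frac c{12})$ be the Hamiltonian on a circle of length $\ell$, and set $X=e^{-rH_{2\pi}}\Phi(0)e^{-rH_{2\pi}}$.

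The trace $\mathrm{Tr}(X^\dagger X)^n$ is the amplitude of a $2\pi\times4nr$ torus containing a column of $2n$ insertions. These alternate between $\Phi$ and its mirror image. Quantize in the other direction, and let $X_1$ be the strip of width $2r$ containing the column. Then

$$\|X\|^{2n}\le\mathrm{Tr}\big(X_1e^{-(2\pi-2r)H_{4nr}}\big)\le(\mathrm{Tr}X_1^\dagger X_1)^{1/2}\;\mathrm{Tr}\,e^{-4nrH_{2\pi-2r}}.$$

Now $\mathrm{Tr}X_1^\dagger X_1$ is a $4r\times4nr$ torus with two mirror columns. In the original quantization it equals $\mathrm{Tr}(X_2^\dagger X_2)^n$, where $X_2$ is one row. This is at most $(\mathrm{Tr}X_2^\dagger X_2)^n$. Taking the $2n$-th root and letting $n\to\infty$ gives

$$\|X\|\le C\,(\mathrm{Tr}X_2^\dagger X_2)^{1/4}.$$

The last trace is a four-point function on a square torus of side $4r$. Remove a disc of radius $r/2$ around each insertion. The remaining surface has a shape independent of $r$, so its amplitude is a fixed bounded four-linear form. It acts on $(r/2)^{-H}\Phi$ and three mirror images of this state. ∎

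### 3.2 Localizing the bound

Applying Lemma 2 directly to $|i\rangle$ with $r\sim1/P$ would cost a factor $e^{O(P)}$. We avoid this with a diffeomorphism. Diffeomorphisms were used to localize energy bounds in [20], and our moment recursion follows the method of [21].

Put $\Lambda=\max(P,\bar P)$ and $y=1-\Lambda^{-1}$. For a small constant $\epsilon_0$, define

$$g(w)=w-\frac{2y}{1+y^2}\sinh w,\qquad r=\frac{\epsilon_0}{\Lambda^2}\,\frac{1-y^2}{1+y^2}.$$

On the spatial circle $w=i\theta$, the map $g$ is an analytic diffeomorphism, and

$$f(\theta):=\frac r{g'(i\theta)}=\frac{\epsilon_0}{\Lambda^2}\sum_{n\in\mathbb Z}y^{|n|}e^{in\theta}.$$

Near the origin,

$$\frac{g(s/\Lambda)}r\to\frac{s-s^3/3}{2\epsilon_0}. \tag{3.1}$$

Let $U$ be the unitary implementing $g$ on both chiralities. Then $U^\dagger\Phi(0)U$ is the state $\Phi$ inserted with local coordinate $g$.

**Lemma 3.** *For $\epsilon_0$ small enough, every heavy primary obeys*

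$$|\langle i|U^\dagger\Phi(0)U|i\rangle|\le C\,\|(r/2)^{-H}\Phi\|.$$

*Proof.* By Lemma 2 it suffices to bound $\|e^{rH}U|i\rangle\|$. The transformation law of the stress tensor gives

$$U^\dagger rL_0U=\frac{\epsilon_0}{\Lambda^2}\mathsf L+\frac c{24}\Big(r-\frac{\epsilon_0}{\Lambda^2}\Big)+\frac c{48\pi}\int\frac{f'^2}f\,d\theta,\qquad\mathsf L=\sum_ny^{|n|}L_n.$$

The constants are bounded, because $|f'/f|\le C\Lambda$ and $\int f\,d\theta=2\pi\epsilon_0/\Lambda^2$. It remains to bound the moments $m_j=\langle h|\mathsf L^j|h\rangle$.

Let $\mathsf L_+=\sum_{n>0}y^nL_n$. Since $|h\rangle$ is primary,

$$m_{j+1}=h\,m_j+\langle h|[\mathsf L_+,\mathsf L^j]|h\rangle.$$

The last term is real, so in expanding it we may replace $[\mathsf L_+,\mathsf L]$ by its Hermitian part. With $\sigma=y^2/(1-y^2)^2$, that part is

$$\sum_ny^{|n|}\Big(\frac{|n|(1+y^2)}{2(1-y^2)}+2\sigma\Big)L_n+\frac c2\sigma^2=\sigma(1+4\sigma)\,\partial_\sigma\mathsf L+2\sigma\mathsf L+\frac c2\sigma^2.$$

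Therefore

$$m_{j+1}=(h+2j\sigma)\,m_j+\sigma(1+4\sigma)\,\partial_\sigma m_j+\tfrac c2\,j\sigma^2m_{j-1}.$$

By induction, $m_j$ is a polynomial in $\sigma$ of degree at most $j$ with nonnegative coefficients. Hence $\sigma\partial_\sigma m_j\le jm_j$. Since $\sigma\le\Lambda^2$ and $h\le2\Lambda^2$, a second induction gives $m_j\le j!\,(C\Lambda^2)^j$.

So $\langle h|e^{2\epsilon_0\mathsf L/\Lambda^2}|h\rangle\le2$ for small $\epsilon_0$. The same holds for the right-movers. ∎

### 3.3 Summing the cross channel

Fix $\xi_0=\epsilon_0/(5R)$, and let $D$ be the disc $|\xi-\xi_0|<\xi_0/4$. Define

$$\hat G(\xi,\bar\xi)=P^{-2h_0}\bar P^{-2\bar h_0}\,G(\xi/P,\bar\xi/\bar P),$$

and define $\hat G^0$ in the same way.

**Proposition 4.** *$\hat G$ and $\hat G^0$ are uniformly bounded on $D\times D$. If $\hat C_t(i)\to0$ for each $t\neq\mathbb 1$, then $\hat G-\hat G^0\to0$ uniformly there.*

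*Proof.* Write the OPE as

$$O^\dagger(w,\bar w)O(0)=\sum_{p,\bar p}w^{p-2h_0}\bar w^{\bar p-2\bar h_0}\,\Phi_{p\bar p}(0),$$

where $\Phi_{p\bar p}$ has weights $(p,\bar p)$. Convergence of the OPE, finiteness of the partition function and Cauchy–Schwarz give $\sum2^{-p-\bar p}\|\Phi_{p\bar p}\|<\infty$.

Performing the OPE in the coordinate $g$ yields

$$G=\Big[\frac{g'(x)g'(0)}{g(x)^2}\Big]^{h_0}\Big[\frac{g'(\bar x)g'(0)}{g(\bar x)^2}\Big]^{\bar h_0}\sum_{p,\bar p}\Big[\frac{g(x)}r\Big]^p\Big[\frac{g(\bar x)}r\Big]^{\bar p}\langle i|U^\dagger(r^H\Phi_{p\bar p})(0)U|i\rangle. \tag{3.2}$$

By (3.1), we have $|g(x)|,|g(\bar x)|\le r/4$ whenever $|x|,|\bar x|\le\epsilon_0/(4\Lambda)$. Lemma 3 then bounds each summand by $C\,2^{-p-\bar p}\|\Phi_{p\bar p}\|$. So (3.2) extends analytically from small $x,\bar x$ to $D\times D$, where its prefactor is $O(P^{2h_0}\bar P^{2\bar h_0})$.

Changes of coordinate preserve Virasoro modules. Projecting each $\Phi_{p\bar p}$ onto the vacuum module therefore gives $G^0$, and the orthogonal projection gives $G-G^0$. Both series obey the same bound, which proves the first claim.

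By dominated convergence, it remains to show that $\langle i|U^\dagger(r^H\Phi)(0)U|i\rangle\to0$ for a fixed descendant $\Phi$ of some $t\ne\mathbb 1$. By (3.1), this insertion is a finite combination, with bounded coefficients, of insertions $\Lambda^{-H}\Phi'$ in the flat coordinate. Here the $\Phi'$ are fixed descendants of $t$.

In the cylinder Ward identities, an outermost $L_{-1}$ gives zero by translation invariance. Each $L_{-m}$ with $m\ge2$ gives at most one power of $h$. So if $\Phi'$ has level $(N,\bar N)$, then

$$\langle i|\Phi'(0)|i\rangle=C_{iti}\,O(P^N\bar P^{\bar N}).$$

Every term is thus $O(\hat C_t(i))$. ∎

## 4 Measuring the intermediate momentum

Verlinde loop operators act on blocks with eigenvalue $2\cosh2\pi bP_k$ [22]. Casimir equations for Virasoro blocks have also been studied in [23]. We need a version of the loop operator that acts on the correlator itself and is controlled uniformly as $P\to\infty$.

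**Proposition 5.** *For large $P$ there is a linear operator $\mathcal C$ on holomorphic functions of $\xi\in D$ with the following properties.*

*(i) For concentric discs $D'\Subset D''\subset D$, we have $\sup_{D'}|\mathcal CF|\le C\sup_{D''}|F|$, with $C$ independent of $P$.*

*(ii) For every $h_k>0$, the block $F_k(\xi/P)$ is an eigenfunction with the real eigenvalue*

$$Y_k=4e^{-2\pi QP}\cosh(2\pi bP_k)\cosh(2\pi P_k/b). \tag{4.1}$$

### 4.1 Construction

Let $V$ be the degenerate field of weight $-\frac12-\frac34b^2$. Consider the chiral block

$$\Psi=\langle P+\tfrac{ib}2|V(u)\,O^\dagger(w_2)\,O(w_1)|P\rangle,$$

with $P$ propagating between $V$ and $O^\dagger$, and $P_k$ between $O^\dagger$ and $O$. On the cylinder, the null vector equation [24] is

$$\Big[b^{-2}\partial_u^2+(P+\tfrac{ib}4)^2+\sum_{j=1,2}\Big(\frac{h_0}{4\sinh^2\frac{u-w_j}2}+\frac12\coth\frac{u-w_j}2\,\partial_{w_j}\Big)\Big]\Psi=0.$$

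Translation invariance gives $(\partial_u+\partial_{w_1}+\partial_{w_2})\Psi=ib(P+\frac{ib}4)\Psi$.

Set $w_2=0$, $w_1=-\xi/P$, $u=v/P$ and $\Psi=e^{ib(P+ib/4)u}\,\mathsf f(v,\xi)$. With $\zeta(v)=[P(1-e^{-v/P})]^{-1}$, the equation becomes

$$\partial_v^2\mathsf f+A\,\partial_v\mathsf f+W\mathsf f=0, \tag{4.2}$$

where

$$A=2ib-b^2\zeta(v),\qquad W=b^2\big[(\zeta(v)-\zeta(v+\xi))\,\partial_\xi-h_0\zeta'(v)-h_0\zeta'(v+\xi)\big].$$

This equation does not involve $k$, and $\mathsf f\to F_k$ as $\mathrm{Re}\,v\to+\infty$.

Choose $\vartheta$ with $|\arg b|<\vartheta<\pi/2$, and take the path

$$v(s)=-\tfrac{\xi_0}2+|s|\,e^{-i\vartheta\,\mathrm{sgn}\,s},\qquad s\in\mathbb R.$$

It arrives from the upper right, passes between the two operators, and leaves towards the lower right.

Along the path, uniformly in $P$ and $\xi\in D$, we have $|\zeta|\le C/(1+|s|)+C/P$ and $|\zeta'|\le C/(1+s^2)$. The coefficients of $W$ are therefore $O(1/(1+s^2))$. Also $\mathrm{Re}(2ib\,dv/ds)>0$ on both rays. For $s>s'$ and some $\kappa>0$, it follows that $|e^{-\int_{v'}^vA}|\le Ce^{-\kappa(s-s')}$. Hence

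$$K(v,v')=\int_{v'}^vdv''\,e^{-\int_{v'}^{v''}A}\qquad\text{obeys}\qquad|K|\le C\min(1,s-s').$$

Given any holomorphic $F$, we solve (4.2) with incoming value $F$ by iterating

$$\mathsf f(v)=F-\int^{v}dv'\,K(v,v')\,W(v')\,\mathsf f(v'). \tag{4.3}$$

Apply Cauchy's estimate on $n$ nested discs between $D''$ and $D'$. The $n$-th iterate is then at most

$$(Cn)^n\sup_{D''}|F|\int_{s_1<\dots<s_n}\prod_{j<n}\min(1,s_{j+1}-s_j)\prod_j\frac{ds_j}{1+s_j^2}.$$

Put $s_j=\tan\theta_j$, and use

$$\min(1,s_{j+1}-s_j)\le\Big(\frac{\theta_{j+1}-\theta_j}{\cos\theta_j\cos\theta_{j+1}}\Big)^{1/4}.$$

The product of the $n-1$ gaps in $\theta$ is at most $(\pi/(n-1))^{n-1}$, and $\cos^{-1/2}\theta$ is integrable. So the integral is at most $C^nn^{-n/4}/n!$, and the $n$-th iterate is at most $(Cn^{-1/4})^n\sup_{D''}|F|$.

The series converges, and each term has a limit as $s\to+\infty$. We define $\mathcal V_bF$ to be the limit of $\mathsf f$. This operator satisfies the bound in (i).

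### 4.2 Eigenvalues

Take $F=F_k$ at fixed $P$, and let $z=e^{-\xi/P}$. The same iteration converges in the half-plane $\mathrm{Re}\,\xi>3\xi_0/4$, and gives

$$\mathsf f=z^{h_k-h}\sum_Nz^N\mathsf f_N(u).$$

The $\mathsf f_N$ obey a triangular system of ordinary differential equations and tend to $a_N$ at the incoming end. This determines them, since the second homogeneous solution grows there like $e^{(b^2-2ibP)u}$. They are therefore the coefficients of the five-point block $\Psi$. By the Ward identities, $\mathsf f_N=\mathcal D_N\mathsf f_0$, where $\mathcal D_N$ is a polynomial in $\partial_u$ and $e^{-u}$.

The function $\mathsf f_0$ solves a hypergeometric equation in $e^u$, with the following exponents.

| Point | Behaviour | Exponents $\lambda$ |
|---|---|---|
| $u\to+\infty$ | $e^{\lambda u}$ | $0,\quad b^2-2ibP$ |
| $u\to-\infty$ | $e^{\lambda u}$ | $-ibP\pm ibP_k$ |
| $u=0$ | $u^\lambda$ | $\frac{bQ}2\pm ibP_0$ |

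Use the basis $(\mathsf f_0,\tilde{\mathsf f}_0)$ of Frobenius solutions at $+\infty$. In it, the shift $u\to u+2\pi i$ acts as $M_\infty=\mathrm{diag}(1,\mu)$, with $\mu=e^{2\pi ib^2+4\pi bP}$.

Our path implements the counterclockwise monodromy $M$ around $u=0$. The matrix $M_\infty^{-1}M$ is conjugate to the inverse monodromy at $-\infty$. The table therefore gives

$$M_{11}+M_{22}=-2e^{i\pi b^2}\cosh2\pi bP_0,\qquad M_{11}+\mu^{-1}M_{22}=2e^{-2\pi bP}\cosh2\pi bP_k.$$

At the outgoing end $\mathcal D_N\tilde{\mathsf f}_0$ decays, so $\mathsf f_N\to M_{11}a_N$ for every $N$. That is, $\mathcal V_bF_k=M_{11}F_k$. Eliminating $M_{22}$, we find that

$$\mathcal C_b=(1-\mu^{-1})\mathcal V_b-2\mu^{-1}e^{i\pi b^2}\cosh2\pi bP_0$$

has eigenvalue $2e^{-2\pi bP}\cosh2\pi bP_k$. Since $\mu^{-1}\to0$, it still obeys (i).

Finally, set $\mathcal C=\mathcal C_b\,\mathcal C_{1/b}$. The two hyperbolic cosines in (4.1) are either real or complex conjugates, so $Y_k$ is real. This proves Proposition 5. ∎

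## 5 OPE asymptotics in a single state

To each term of (2.1)–(2.2), associate the point $(Y_k,\bar Y_k,\omega,\bar\omega)\in\mathbb R^4$, where

$$\omega=\frac{h_k+N-h}P,\qquad\bar\omega=\frac{\bar h_k+\bar N-\bar h}{\bar P}.$$

Let $\mathfrak m_i$ be the positive measure that gives this point the weight

$$P^{-2h_0}\bar P^{-2\bar h_0}\,|C_{k0i}|^2\,a_N\bar a_{\bar N}\,e^{-\xi_0(\omega+\bar\omega)}.$$

Let $\mathfrak m_i^0$ be the measure obtained in the same way from $G^0$, using (2.3).

### 5.1 The joint distribution

The block expansions converge uniformly on $D\times D$, so Proposition 5 applies term by term. For $|s|,|\bar s|\le\xi_0/8$ and integers $m,\bar m\ge0$,

$$\int Y^m\bar Y^{\bar m}e^{-s\omega-\bar s\bar\omega}\,d\mathfrak m_i=\big(\mathcal C^m\bar{\mathcal C}^{\bar m}\hat G\big)(\xi_0+s,\xi_0+\bar s), \tag{5.1}$$

and likewise for $\mathfrak m_i^0$. Absolute convergence follows from positivity when $m,\bar m$ are even, and from Cauchy–Schwarz otherwise.

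By Propositions 4 and 5, each of these integrals is bounded uniformly in $i$. Both families of measures are therefore tight, and the integrands in (5.1) are uniformly integrable for $|s|,|\bar s|<\xi_0/8$.

Now assume the hypothesis of Theorem 2. Pass to any subsequence along which $\mathfrak m_i\to\mathfrak m$ and $\mathfrak m_i^0\to\mathfrak m^0$ weakly. Since $\hat G-\hat G^0\to0$, the two limits have the same integrals (5.1). These integrals are analytic in $s,\bar s$ in a vertical strip, so they agree for all imaginary $s,\bar s$. By Fourier inversion,

$$\int Y^m\bar Y^{\bar m}\chi(\omega,\bar\omega)\,d(\mathfrak m-\mathfrak m^0)=0 \tag{5.2}$$

for every continuous, compactly supported $\chi$.

The key point is that $Y$ is bounded when $\omega$ is. For real $P_k$ we have $\omega\ge2(P_k-P)$, so $|Y_k|\le4e^{\pi Q\omega}$. For imaginary $P_k$, unitarity gives $|Y_k|\le Ce^{-2\pi QP}$.

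So the measure in (5.2) has compact support, and the Weierstrass theorem gives

$$\mathfrak m=\mathfrak m^0. \tag{5.3}$$

### 5.2 Removing the descendants

It suffices to treat $\varphi\ge0$. For $Y>0$, define

$$\delta=\frac{\log Y}{2\pi Q},\qquad\nu=\omega-2\delta.$$

When $\delta$ is bounded and $P$ is large, $P_k$ is real. Moreover $P_k-P=\delta$ up to exponentially small terms, and $\nu=N/P+O(1/P)$.

For small $\epsilon>0$, consider the test function $T_\epsilon=\varphi(\delta,\bar\delta)\,\chi_\epsilon\bar\chi_\epsilon$, where

$$\chi_\epsilon=\mathbf 1_{[-1,\epsilon]}(\nu)\;e^{\xi_0\omega}\;\frac{\Gamma(1+2\delta^2)}{\epsilon^{2\delta^2}\,2^{2h_0-2\delta^2}\,\gamma(\delta)}.$$

It is bounded and compactly supported. Lemma 1 performs the sum over $N\le\epsilon P+O(1)$, giving

$$\frac{(\epsilon P)^{2\delta^2}}{\Gamma(1+2\delta^2)}\,e^{O(\epsilon)+o(1)}.$$

By (2.5), the factors multiplying $|C_{k0i}|^2\varphi$ then combine into $1/(\rho_0C_0)$ for each chirality. Thus

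$$\int T_\epsilon\,d\mathfrak m_i=e^{O(\epsilon)+o(1)}\,\Sigma_i[\varphi]+o(1),\qquad\int T_\epsilon\,d\mathfrak m_i^0=e^{O(\epsilon)}\int\varphi+o(1). \tag{5.4}$$

The first relation does not use the hypothesis of Theorem 2. Since the total mass of $\mathfrak m_i$ is bounded, it proves **Theorem 1(a)**.

For all but countably many $\epsilon$, the discontinuities of $T_\epsilon$ have zero $\mathfrak m$-measure. By (5.3), the two integrals in (5.4) then have the same limit. Letting $\epsilon\to0$ shows that $\Sigma_i[\varphi]\to\int\varphi$ along the subsequence. Every subsequence has such a further subsequence, so the first half of **Theorem 2** follows.

For the converse, keep only the term $k=i$ in (1.1). For $\varphi\ge0$, equation (2.5) gives

$$\Sigma_i[\varphi]\ge C^{-1}\varphi(0,0)\,|\hat C_O(i)|^2.$$

Take $\varphi(0,0)=1$ with $\int\varphi$ arbitrarily small. This forces $\hat C_O(i)\to0$. ∎

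The converse also produces exceptional states. Take two compact bosons and $O\propto\partial X^1\bar\partial X^1$. The primaries $e^{ipX^1}$ have $|C_{i0i}|\propto p^2$, which is of order $P\bar P$. Hence $\hat C_O(i)$ does not tend to zero, and the universal formula fails along this sequence.

## 6 Torus correlators and the diagonal coefficients

We now prove Theorem 3. In this section $(P,\bar P)$ is the centre of the square, and

$$\beta=\frac{\pi Q}P,\qquad L=\frac{4\pi^2}\beta,\qquad\varrho=e^{-\beta(L_0-\frac c{24})-\bar\beta(\bar L_0-\frac c{24})},\qquad Z=\mathrm{Tr}\,\varrho,$$

with $\bar\beta,\bar L$ defined in the same way from $\bar P$.

Let $\Pi_i$ project onto the module of $i$, and put $z_i=\mathrm{Tr}(\Pi_i\varrho)$. The modular transformations of $Z$ and of the Dedekind function give, for $i$ in the square,

$$Z/z_i\le CP\,\rho_0(P)\rho_0(\bar P). \tag{6.1}$$

Let $t_0=\int\frac{d\theta}{2\pi}\,t(\theta)$. Then

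$$\mathrm{Tr}(\Pi_i\varrho\,t_0)=z_i\,C_{iti}\,\mathcal H(P_i,\beta)\,\bar{\mathcal H}(\bar P_i,\bar\beta),$$

where $\mathcal H$ is the torus one-point block divided by the character. The appendix shows that $|\mathcal H|$ and $|\bar{\mathcal H}|$ tend to nonzero constants throughout the square.

Fix an integer $n$, and set $X=\varrho^{1/4n}t_0\,\varrho^{1/4n}$. Hölder's inequality for Schatten norms gives

$$|\mathrm{Tr}(\Pi_i\varrho\,t_0)|\le z_i^{1-1/2n}\,\|\Pi_iX\Pi_i\|_{2n}.$$

Passing to diagonal blocks cannot increase a Schatten norm, so

$$\sum_{i\in\text{square}}z_i\,|C_{iti}|^{2n}\le C\,\mathrm{Tr}(X^\dagger X)^n. \tag{6.2}$$

The right side is a torus $2n$-point function, integrated over the spatial positions $\theta_j$. After a modular transformation it is at most

$$C\,Z\,(P^{h_t}\bar P^{\bar h_t})^{2n}\int\prod_j\frac{d\theta_j}{2\pi}\;\Big|\mathrm{Tr}\prod_jt_j\,e^{-d_j\mathsf H}\Big|,\qquad\mathsf H=L_0+\frac\beta{\bar\beta}\bar L_0\ge\frac HR.$$

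Here the $t_j$ are $t$ or its conjugate, placed at $2n$ distinct, equally spaced points of the circle. The $d_j$ are the gaps between consecutive $\theta_j$, multiplied by $2\pi/\beta$, so that $\sum d_j=L$.

We claim that, for some $\kappa>0$,

$$\Big|\mathrm{Tr}\prod_jt_j\,e^{-d_j\mathsf H}\Big|\le Ce^{-\kappa d},\qquad d=\max_j\min(d_{j-1},d_j). \tag{6.3}$$

To see this, fix a small $\varepsilon$. One of the $2n+1$ intervals $(\varepsilon^{l+1},\varepsilon^l]$ with $0\le l\le2n$ contains no $d_j$. Cut the product into clusters at the gaps longer than $\varepsilon^l$, and pad each cluster on both sides by $e^{-\varepsilon^lH/4R}$.

Each padded cluster is a strip amplitude with insertions at distinct points. They are displaced from its central circle by $O(\varepsilon^{l+1})$, possibly in complex directions. For small $\varepsilon$ this is well within the radius of convergence of the Taylor expansion, so its trace norm is uniformly bounded. What remains of each long gap is a contraction. Hence the trace is bounded.

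If $d$ is large, one insertion is isolated by a distance $d$ on both sides. Since $\langle0|t|0\rangle=0$ and $\mathsf H$ is gapped, that insertion supplies the factor $e^{-\kappa d}$. This proves (6.3).

If $d\le d_*$, at least $n$ of the gaps are at most $d_*$. Such configurations have volume $O((\beta d_*)^n)$. The integral over positions is therefore $O(\beta^n)$.

Combining this with (6.1) and (6.2) gives

$$\sum_{i\in\text{square}}|\hat C_t(i)|^{2n}\le C\,P^{1-n}\rho_0(P)\rho_0(\bar P). \tag{6.4}$$

Since $n$ is arbitrary, Markov's inequality proves **Theorem 3**. ∎

Finally, fix $\varphi$ and $\eta$. There are a finite set $\mathcal T$ of non-identity primaries and an $\eta'>0$ such that, for all sufficiently heavy $i$,

$$\max_{t\in\mathcal T}|\hat C_t(i)|\le\eta'\quad\Longrightarrow\quad\Big|\Sigma_i[\varphi]-\int\varphi\Big|\le\eta.$$

Otherwise, enlarging $\mathcal T$ and shrinking $\eta'$ would produce a sequence contradicting Theorem 2. Applying Theorem 3 to each $t\in\mathcal T$ proves **Theorem 1(b)**. ∎

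## A Asymptotics of the torus one-point block

If $h_t=0$, then $\mathcal H=1$. Otherwise write $h_t=\alpha(Q-\alpha)$ with $0<\mathrm{Re}\,\alpha\le Q/2$. We show that, as $P\to\infty$ with $\beta P/\pi\to Q$,

$$|\mathcal H(P,\beta)|\to Q^{-h_t}|\mathcal J(Q)|\neq0,\qquad\mathcal J(w)=\frac{\Gamma_b(w+\alpha)\Gamma_b(w+Q-\alpha)}{\Gamma_b(w)\Gamma_b(w+Q)}. \tag{A.1}$$

Input (III) has two parts. The first is the analyticity underlying the recursion relation of [17], which we take as given. With $q=e^{-\beta}$, the function $\mathcal H$ is holomorphic in $|\mathrm{Im}\,P|<Q/2$, $|q|<1$. It is bounded on closed substrips times closed subdiscs, and equals one at $q=0$. In particular $\mathcal H=1+O(q)$ uniformly on closed substrips.

The second is Teschner's modular transformation [16], in the form given in appendix A.2 of [1]. Let $S_b(x)=\Gamma_b(x)/\Gamma_b(Q-x)$ and $L=4\pi^2/\beta$. Write the dual momentum as $u/2i$, and use $\rho_0(u/2i)=\sqrt2/S_b(\pm u)$. Up to a constant phase, the transformation reads

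$$e^{-\beta P^2}\mathcal H(P,\beta)=\sqrt2\Big(\frac L{2\pi}\Big)^{h_t+\frac12}\mathcal N(P)\int_{-\alpha+i\mathbb R}\frac{dw}{2i}\,e^{-2\pi Pw}\,\Xi(w), \tag{A.2}$$

where

$$\Xi(w)=\int_{i\mathbb R}\frac{du}{4i}\;e^{Lu^2/4}\,\mathcal H\big(\tfrac u{2i},L\big)\,\frac{\Gamma_b(Q-\alpha\pm u)}{S_b(\alpha)\,\Gamma_b(\pm u)}\;S_b\big(\tfrac{-w\pm u}2\big)\,S_b\big(\alpha+\tfrac{w\pm u}2\big),$$

$$\mathcal N(P)=e^{-2\pi\alpha P}\,\frac{\Gamma_b(Q\pm2iP)}{\Gamma_b(Q-\alpha\pm2iP)}\sim(2P)^{-h_t}.$$

The last asymptotic follows from (2.4).

At fixed $\beta$, equation (A.2) exhibits $\Xi$ as the Fourier transform of an analytic function of $P$ with Gaussian decay. So $\Xi$ is entire and decays in vertical strips. We may therefore move the contour to $\mathrm{Re}\,w=w_0$ for any $w_0\in(Q/2,Q)$.

In this continuation, the only poles that cross the $u$ contour are

$$u=\pm(w-2\lambda),\qquad\lambda\in b\,\mathbb Z_{\ge0}+b^{-1}\mathbb Z_{\ge0},\qquad2\,\mathrm{Re}\,\lambda<w_0.$$

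There are finitely many, and they remain in $|\mathrm{Re}\,u|<Q$. Excluding finitely many values of $w_0$, no pole lies on the $u$ contour, and each residue is regular along $\mathrm{Re}\,w=w_0$. On this line, $\Xi$ consists of three pieces.

- **The residues with $\lambda=0$.** Using $S_b(x)\sim1/(2\pi x)$ at small $x$, their sum is $e^{Lw^2/4}\mathcal J(w)\,(1+O(e^{-L}))$.
- **The residues with $\lambda\ne0$.** Each is bounded by $L^Ce^{C|\mathrm{Im}\,w|}\,|e^{L(w-2\lambda)^2/4}|$. The power of $L$ allows for multiple poles at rational $b^2$. Relative to $e^{Lw_0^2/4}$, its integral over the line is suppressed by $e^{-LQ\,\mathrm{Re}\lambda/4}$, up to a power of $L$.
- **The integral along $i\mathbb R$.** At large $|y|$, the modulus $|S_b(x+iy)|$ is comparable to $e^{\pi(x-Q/2)|y|}$. This piece is therefore $O(e^{-\pi(Q-\mathrm{Re}\,\alpha)|\mathrm{Im}\,w|})$, uniformly for large $L$.

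Hence

$$\int_{\mathrm{Re}\,w=w_0}\big|\Xi(w)-e^{Lw^2/4}\mathcal J(w)\big|\,|dw|\le C_{w_0}\,e^{Lw_0^2/4-\kappa L},$$

with $\kappa>0$ independent of $w_0$.

The function $\mathcal J$ is holomorphic, nonzero and polynomially bounded in $\mathrm{Re}\,w\ge Q/2$. In the main term we move the contour to the saddle $w_*=\beta P/\pi$, which gives

$$\int\frac{dw}{2i}\,e^{Lw^2/4-2\pi Pw}\mathcal J(w)\sim\sqrt{\pi/L}\;e^{-\beta P^2}\mathcal J(w_*).$$

The remainder has relative size $O(\sqrt L\,e^{L(w_0-w_*)^2/4-\kappa L})$. This tends to zero once $w_0$ is fixed close enough to $Q$. Substituting into (A.2) gives $|\mathcal H|\sim w_*^{-h_t}|\mathcal J(w_*)|$, which is (A.1).

As a check on the normalization, at large $w_*$ one has

$$w_*^{-h_t}\mathcal J(w_*)=1+\frac{h_t(h_t-1)}{12w_*^2}+\dots$$

This matches the high temperature limit of the first term in the large-weight expansion of the block, $\frac{h_t(h_t-1)}{2h}\sum_n\frac{nq^n}{1-q^n}$.

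## References

[1] S. Collier, A. Maloney, H. Maxfield and I. Tsiares, *Universal dynamics of heavy operators in CFT₂*, arXiv:1912.00222.

[2] J. Cardy, Nucl. Phys. B270 (1986) 186.

[3] B. Mukhametzhanov and A. Zhiboedov, arXiv:1904.06359.

[4] B. Mukhametzhanov and S. Pal, *Beurling–Selberg extremization and modular bootstrap at high energies*, arXiv:2003.14316.

[5] S. Pal, J. Qiao and B. van Rees, *Universality of the microcanonical entropy at large spin*, arXiv:2505.02897.

[6] D. Das, Y. Kusuki and S. Pal, *Universality in asymptotic bounds and its saturation in 2D CFT*, arXiv:2011.02482.

[7] E. Brehm, D. Das and S. Datta, arXiv:1804.07924; A. Romero-Bermúdez, P. Sabella-Garnier and K. Schalm, arXiv:1804.08899; Y. Hikida, Y. Kusuki and T. Takayanagi, arXiv:1804.09658.

[8] P. Kraus and A. Maloney, arXiv:1608.03284; S. Pal, arXiv:1906.11223.

[9] A. Belin, S. Collier, L. Eberhardt, D. Liska and B. Post, arXiv:2601.07906; M. Ambrosini, A. Belin, J. de Boer and J. Sonner, arXiv:2609.31825.

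[10] N. Lashkari, A. Dymarsky and H. Liu, *Eigenstate thermalization hypothesis in conformal field theory*, arXiv:1610.00302.

[11] G. Biroli, C. Kollath and A. Läuchli, Phys. Rev. Lett. 105 (2010) 250401.

[12] S. Datta, P. Kraus and B. Michel, *Typicality and thermality in 2d CFT*, arXiv:1904.00668.

[13] G. Segal, *The definition of conformal field theory*, LMS Lecture Notes 308 (2004).

[14] B. Ponsot and J. Teschner, arXiv:hep-th/9911110 and math/0007097.

[15] S. Collier, Y. Gobeil, H. Maxfield and E. Perlmutter, *Quantum Regge trajectories and the Virasoro analytic bootstrap*, arXiv:1811.05710.

[16] J. Teschner, *From Liouville theory to the quantum geometry of Riemann surfaces*, arXiv:hep-th/0308031.

[17] L. Hadasz, Z. Jaskólski and P. Suchanek, *Recursive representation of the torus 1-point conformal block*, arXiv:0911.2353.

[18] M. Beşken, S. Datta and P. Kraus, *Quantum thermalization and Virasoro symmetry*, arXiv:1907.06661.

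[19] F. Guerra, Phys. Rev. Lett. 28 (1972) 1213; J. Fröhlich, R. Israel, E. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.

[20] S. Carpi, Y. Tanimoto and M. Weiner, *Local energy bounds and strong locality in chiral CFT*, arXiv:2103.16475.

[21] C. Fewster and S. Hollands, arXiv:math-ph/0412028 and arXiv:1805.04281.

[22] L. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa and H. Verlinde, arXiv:0909.0945; N. Drukker, J. Gomis, T. Okuda and J. Teschner, arXiv:0909.1105.

[23] J.-F. Fortin, L. Quintavalle and W. Skiba, arXiv:2509.09765.

[24] A. Belavin, A. Polyakov and A. Zamolodchikov, Nucl. Phys. B241 (1984) 333.
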